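\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Qprob}{\mathbb{Q}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\hfun}{\mathsf{h}}
\newcommand{\Hinfo}{\mathsf{H}}
\newcommand{\score}{\mathsf{s}}
\newcommand{\scorehat}{\widehat{\mathsf{s}}}
\newcommand{\Escore}{\mathsf{E}_{\mathrm{sc}}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\dgc}{\textsf{DGC}}
\newcommand{\defn}{\coloneqq}
\newcommand{\inprod}[2]{\langle #1, #2 \rangle}

\begin{document}

\begin{center}
{\Large\bfseries Denoising growth complexity: \\
A proof of the sampling bound from Jensen's inequality\\}

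\vspace*{0.25in}
Claude. Autonomous unpublished manuscript
\vspace*{0.15in}
\end{center}

\begin{abstract}
Wainwright recently bounded the KL error of an Euler-type diffusion
sampler, on an arbitrary grid, by increments of the \emph{denoising
growth complexity} (\dgc) of the target. Earlier routes to this bound
pass through the I--MMSE identity or Girsanov's theorem. We give a
short, self-contained proof that uses neither. After an affine change
of variables, the error of one step is the divergence of a Gaussian
mixture from a standard Gaussian. The log-likelihood ratio of this
pair is convex, and its tangent inequality gives the required
estimate. The proof yields the full theorem with its original
constants, and treats exact and learned scores at once.
\end{abstract}

\section{Introduction}

A diffusion sampler produces a draw from a target distribution by
removing Gaussian noise in finitely many steps~\cite{Soh15,HJA20}. The
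exact reverse step is a mixture of Gaussians, and the sampler replaces
it by a single Gaussian. A convergence theorem has to account for the
cost of this replacement.

Wainwright~\cite[Theorem~1]{Wai26} gave such an account in a general
form. Each step costs at most its relative stepsize times an increment
of the denoising growth complexity, a weighted integral of the
derivative of the denoising error. The optimized schedules, certified
guarantees and dimension-adaptive rates in that paper all follow from
this bound. The existing proofs first express the error through an
integral along the noise path, and only afterwards estimate it. Since
the theorem is an inequality about finitely many steps, one may ask:
\begin{center}
\begin{minipage}{0.95\textwidth}
{\bf Q:} Can each step be bounded directly, with no loss in the
constant, and without an integral formula for its error?
\end{minipage}
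\end{center}
We show that it can, and that the convexity of a log-Laplace transform
is enough.

\subsection{Our contributions}

We give a new proof of Wainwright's theorem, restated here as
Theorem~\ref{ThmMain} together with its extension to learned scores.
The proof rests on two observations. First, the exact step and the
sampler's step obey the same equation, except that the former contains
the clean sample where the latter contains an estimate of it.
Comparing them therefore amounts to comparing $A+W$ with $W$, where
$W$ is standard Gaussian and $A$ is the rescaled estimation error.
Second, the log-likelihood ratio of $A+W$ to $W$ lies above its
tangents, and their slopes are the posterior means of $A$. This bounds
the divergence by a squared increment of the denoiser, which is the
quantity that the \dgc\ controls.

The argument needs no stochastic differential equation, differential
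entropy or mutual information. It involves no integration by parts and
no differentiation under an expectation. Beyond Bayes' rule and
Jensen's inequality, its probabilistic inputs are the basic properties
of conditional expectation and KL divergence. The whole proof is in
Section~\ref{SecProofs}.

\subsection{Related work}

The proof in~\cite{Wai26} describes the sampler through an innovations
SDE. It evaluates an entropy and a cross-entropy to write the one-step
error in terms of a conditional mutual information, converts this to
an integral by the I--MMSE identity of Guo, Shamai and
Verd\'u~\cite{GSV05}, and then bounds the integral. The closest
earlier work, and the simplest earlier argument that we know, is the
discrete-time analysis of Reeves and Pfister~\cite{RP25}. They avoid
SDEs, but also compute the divergence through entropies and then cite
the I--MMSE identity for the decisive inequality. For a sampler
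started at zero signal-to-noise ratio, the
bound~\eqref{EqnIncrements} below is an intermediate step in the proof
of their Theorem~1. Aghapour, Bayraktar and Zhang~\cite{ABZ26} reach
the same integral as~\cite{RP25,Wai26} by time reversal and Girsanov's
theorem, following the path-space approach of~\cite{BDDD24}.

We keep the outer steps of these arguments: the KL chain rule, the
orthogonality of denoising errors, and the comparison of an MSE
increment with the \dgc~\cite[Lemma~1]{Wai26}. The description of a
reverse step as a Gaussian channel is also
known~\cite{HJA20,RP25,AEFJ26}. What we replace is the central part,
namely the entropy computation together with the I--MMSE identity, or
else the Girsanov argument.

The replacement is Lemma~\ref{LemMixture}. Its statement is not new:
it is the Gaussian logarithmic Sobolev inequality~\cite{Sta59,Gro75},
specialized to Gaussian location mixtures. We prove this case directly
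and do not invoke the general inequality. Interpolating to a Gaussian
is the familiar plan of the semigroup proofs~\cite{Sta59,BE85}, and
Polyanskiy and Wu~\cite{PW16} bound entropy differences by combining a
coupling with regularity of a log-density. Here convexity takes the
place of both the semigroup calculus and the regularity estimates. We
are not aware of an earlier proof of the sampling bound along these
lines.

\section{The guarantee via denoising growth complexity}

Let $Z$ be a random vector in $\R^d$, and let $\{B_t\}_{t\ge0}$ be an
independent standard Brownian motion. Write $\Prob_t$ for the law of
$X_t \defn Z+B_t$, and $p_t$ for its density. The denoiser and its
mean-squared error (MSE) are
\begin{align*}
\mu_t(x) \defn \E[Z \mid X_t=x]
\qquad\text{and}\qquad
\hfun(t) \defn \E\|Z-\mu_t(X_t)\|^2,
\end{align*}
where $\|\cdot\|$ is the Euclidean norm. By Tweedie's
formula~\cite{Efr11}, the score $\score_t\defn\nabla\log p_t$
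satisfies $\mu_t(x)=x+t\,\score_t(x)$. The \dgc\ of an interval
$[a,b]\subset(0,\infty)$ is
\begin{align*}
\Hinfo(a,b) \defn \frac12\int_a^b \frac{\hfun'(u)}{u}\,du .
\end{align*}

Fix a grid $0<\delta=t_N<\dots<t_1<t_0=T$, and measurable score
estimates $\scorehat_{t_j}\colon\R^d\to\R^d$. Starting from
$\Xhat_0\sim\Qprob_T$, the \emph{SI-Euler scheme} of~\cite{Wai26}
computes
\begin{align}
\label{EqnScheme}
\Xhat_{j+1} = \Xhat_j + (t_j-t_{j+1})\,\scorehat_{t_j}(\Xhat_j)
 + \sqrt{(t_j-t_{j+1})\frac{t_{j+1}}{t_j}}\;W_j,
\qquad j=0,\dots,N-1,
\end{align}
where the $W_j\sim\Normal(0,I)$ are independent of each other and of
$\Xhat_0$. We write $\Qprob_{t_j}$ for the law of $\Xhat_j$, and
measure the score error by
\begin{align*}
\Escore \defn \frac12\sum_{j=0}^{N-1}
\Big(\frac{t_j}{t_{j+1}}-1\Big)\,t_j\;
\E\|\scorehat_{t_j}(X_{t_j})-\score_{t_j}(X_{t_j})\|^2 .
\end{align*}

\subsection{Main guarantee}

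\begin{theorem}[Wainwright~\cite{Wai26}]
\label{ThmMain}
Let $\E\|Z\|^2<\infty$, and let $\hfun$ be differentiable. For every
grid and every initial law $\Qprob_T$, the output of the
scheme~\eqref{EqnScheme} satisfies
\begin{align}
\label{EqnMain}
\KL(\Prob_\delta\|\Qprob_\delta) \le
\sum_{j=0}^{N-1}\Big(\frac{t_j}{t_{j+1}}-1\Big)\Hinfo(t_{j+1},t_j)
+\KL(\Prob_T\|\Qprob_T)+\Escore .
\end{align}
\end{theorem}

\noindent The proof is in Section~\ref{SecProofMain}. With exact
scores we have $\Escore=0$, and~\eqref{EqnMain} is Theorem~1
of~\cite{Wai26}. The general case is the extension to learned scores
stated after that theorem.

\paragraph{Role of the assumptions:}
The proof passes through the stronger bound
\begin{align}
\label{EqnIncrements}
\KL(\Prob_\delta\|\Qprob_\delta) \le
\frac12\sum_{j=0}^{N-1}\Big(\frac1{t_{j+1}}-\frac1{t_j}\Big)
\big\{\hfun(t_j)-\hfun(t_{j+1})\big\}
+\KL(\Prob_T\|\Qprob_T)+\Escore ,
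\end{align}
for which $\hfun$ need not be differentiable. The moment assumption
can be dropped as well, with $\mu_t(x)$ read as the mean of the
posterior law. The proof needs only that this law has finite second
moments and that $\hfun$ is finite. The first holds because the
Gaussian likelihood gives the posterior moments of every order, and
the second because $\hfun(t)\le\E\|Z-X_t\|^2=dt$.

\section{Proofs}
\label{SecProofs}

For random vectors $U$ and $V$, we write $\KL(U\|V)$ for the
divergence between their laws. We deduce the theorem from the
following lemma, which we prove in Section~\ref{SecProofMixture}.

\begin{lemma}[Gaussian mixtures]
\label{LemMixture}
Let $A$ be a random vector with $\E\|A\|^2<\infty$, and let
$W\sim\Normal(0,I)$ be independent of $A$. Then
\begin{align*}
\KL(A+W\,\|\,W) \le \tfrac12\,\E\big\|\E[A\mid A+W]\big\|^2 .
\end{align*}
\end{lemma}

\subsection{Proof of Theorem~\ref{ThmMain}}
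\label{SecProofMain}

Consider the step from $t=t_j$ to $s=t_{j+1}$. Set
$\Delta\defn 1/s-1/t$ and $\muhat(x)\defn x+t\,\scorehat_t(x)$. Let
$P_x$ be the law of $X_s$ given $X_t=x$, and let $Q_x$ be the law of
$\Xhat_{j+1}$ given $\Xhat_j=x$.

\paragraph{Comparing the two transitions:}
The Gaussian vector $W\defn(B_s/s-B_t/t)/\sqrt\Delta$ has identity
covariance and is uncorrelated with $B_t$, so it is independent of
$(Z,X_t)$. Its definition and the update~\eqref{EqnScheme} can be
rewritten as
\begin{align*}
\frac{X_s}{s}=\frac{X_t}{t}+\Delta\, Z+\sqrt\Delta\,W
\qquad\text{and}\qquad
\frac{\Xhat_{j+1}}{s}=\frac{\Xhat_j}{t}+\Delta\,\muhat(\Xhat_j)
+\sqrt\Delta\,W_j .
\end{align*}
Now condition on $X_t=x$. The affine bijection
$y\mapsto(y/s-x/t-\Delta\muhat(x))/\sqrt\Delta$ sends $Q_x$ to
$\Normal(0,I)$, and it sends $X_s$ to $A+W$, where
$A\defn\sqrt\Delta\,(Z-\muhat(x))$. Since $X_t-X_s$ is independent of
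$(Z,X_s)$, we have $\E[Z\mid X_s,X_t]=\mu_s(X_s)$. Under the
conditioning, therefore,
$\E[A\mid A+W]=\sqrt\Delta\,(\mu_s(X_s)-\muhat(x))$. Applying
Lemma~\ref{LemMixture} and averaging over $x\sim\Prob_t$ gives
\begin{align}
\label{EqnOneStep}
\E\,\KL(P_{X_t}\|Q_{X_t}) \le
\frac\Delta2\,\E\|\mu_s(X_s)-\muhat(X_t)\|^2 .
\end{align}

\paragraph{Summing the steps:}
The bias--variance decomposition of $\E\|Z-\muhat(X_t)\|^2$, taken
once given $(X_s,X_t)$ and once given $X_t$, shows that
\begin{align}
\label{EqnPythagoras}
\hfun(s)+\E\|\mu_s(X_s)-\muhat(X_t)\|^2
=\hfun(t)+\E\|\mu_t(X_t)-\muhat(X_t)\|^2 .
\end{align}
By data processing and the chain rule for the pairs $(X_t,X_s)$ and
$(\Xhat_j,\Xhat_{j+1})$, we have
\begin{align*}
\KL(\Prob_s\|\Qprob_s)
&\le \KL(\Prob_t\|\Qprob_t)+\E\,\KL(P_{X_t}\|Q_{X_t})\\
&\le \KL(\Prob_t\|\Qprob_t)+\frac\Delta2\Big\{\hfun(t)-\hfun(s)
+t^2\,\E\|\scorehat_t(X_t)-\score_t(X_t)\|^2\Big\},
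\end{align*}
where the second line uses~\eqref{EqnOneStep}
and~\eqref{EqnPythagoras}. Since $t\Delta=t/s-1$, iterating over $j$
proves~\eqref{EqnIncrements}.

Finally, the identity~\eqref{EqnPythagoras} holds for all $s<t$ and
all $\muhat$, and the choice $\muhat=\mu_t$ shows that $\hfun$ is
non-decreasing. Hence\footnote{A monotone function has an integrable
derivative on $[s,t]$, and an everywhere differentiable function with
integrable derivative obeys the fundamental theorem of
calculus~\cite[Theorem~7.21]{Rud87}.}
\begin{align*}
\frac\Delta2\big\{\hfun(t)-\hfun(s)\big\}
=\frac{t\Delta}{2}\int_s^t\frac{\hfun'(u)}{t}\,du
\le\Big(\frac ts-1\Big)\Hinfo(s,t),
\end{align*}
so that~\eqref{EqnIncrements} implies~\eqref{EqnMain}. \qed

\subsection{Proof of Lemma~\ref{LemMixture}}
\label{SecProofMixture}

For $r\in[0,1]$, set $Y_r\defn rA+W$ and
$m_r(y)\defn\E[A\mid Y_r=y]$. The log-density of $Y_r$ with respect to
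$\Normal(0,I)$ is
\begin{align*}
\psi_r(y)\defn\log\E\exp\big(r\inprod{A}{y}-\tfrac{r^2}{2}\|A\|^2\big).
\end{align*}
It lies between $r\inprod{\E A}{y}-\frac{r^2}2\E\|A\|^2$ and
$\frac12\|y\|^2$, so all expectations below are finite. Define
\begin{align*}
F(r)\defn\KL(Y_r\|W)=\E\,\psi_r(Y_r)
\qquad\text{and}\qquad
M(r)\defn\E\|m_r(Y_r)\|^2 .
\end{align*}
We have $F(0)=0$, and we must show that $F(1)\le M(1)/2$.

Bayes' rule and Jensen's inequality give the tangent inequality
\begin{align}
\label{EqnTangent}
\psi_r(y')-\psi_r(y)
=\log\E\big[e^{r\inprod{A}{y'-y}}\,\big|\,Y_r=y\big]
\ge r\inprod{m_r(y)}{y'-y}.
\end{align}
Consequently, for $0\le q<r\le1$,
\begin{align}
\label{EqnKey}
F(r)-F(q)
\stackrel{(i)}{\le}\E\big[\psi_r(Y_r)-\psi_r(Y_q)\big]
\stackrel{(ii)}{\le} r(r-q)\,\E\inprod{m_r(Y_r)}{A}
\stackrel{(iii)}{=} r(r-q)\,M(r).
\end{align}
Here (i) holds because $F(q)-\E\,\psi_r(Y_q)=\KL(Y_q\|Y_r)\ge0$.
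Inequality (ii) is~\eqref{EqnTangent} with $y=Y_r$ and $y'=Y_q$, for
which $y-y'=(r-q)A$. Equality (iii) follows by conditioning on $Y_r$.

Next, let $W'$ be a further independent standard Gaussian, and put
$Y'\defn rY_1+\sqrt{1-r^2}\,W'$. Then $(A,Y')$ has the same law as
$(A,Y_r)$, and $\E[A\mid Y']=\E[m_1(Y_1)\mid Y']$. Jensen's inequality
thus gives $M(r)\le M(1)$. Summing~\eqref{EqnKey} over the pairs
$(q,r)=(\frac{k-1}{n},\frac kn)$, we obtain
\begin{align*}
F(1)\le M(1)\sum_{k=1}^n\frac{k}{n^2}=\frac{n+1}{2n}\,M(1).
\end{align*}
Letting $n\to\infty$ proves the lemma. \qed

\end{document}
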